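\documentclass[a4paper,11pt]{amsproc}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[onehalfspacing]{setspace}

\newcommand{\norm}[1]{\lvert#1\rvert}
\newcommand{\crit}[1]{\lvert#1\rvert_{\rm crit}}
\newcommand{\freegrp}{\mathbf F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[The diameter of word images]{A short proof of the diameter bounds for word maps with constants on symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schneider and Thom bounded from below the Hamming diameter of the image of a word map with constants on $S_n$. We give a short proof of their theorem, with slightly better constants. Their construction of trajectories in partial Schreier graphs is replaced by the choice of some disjoint sets, which takes one counting estimate. Independently of this, we show in an appendix that a word of length $\ell$ with non-trivial content has an image of diameter at least $n-4\ell^4$.
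\end{abstract}

\maketitle

\section*{Introduction}

Word maps with constants and mixed identities have been studied in recent years for finite, linear, and infinite permutation groups \cite{BoST,BEST,BST,HO,LM,MP,ST}. A \emph{word with constants} in a group $G$ is an element $w$ of $\freegrp_r\ast G$, where $\freegrp_r$ is free on $x_1,\ldots,x_r$. Substituting for the variables gives the \emph{word map} $w\colon G^r\to G$, and $w\neq1$ is a \emph{mixed identity} if this map only takes the value $1$. The \emph{content} of $w$ is the element of $\freegrp_r$ that remains when all constants are erased.

In normal form we have
\begin{equation}\label{eq:nf}
    w=c_0y_1c_1\cdots y_\ell c_\ell
\end{equation}
with constants $c_j\in G$ and \emph{letters} $y_j\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$, where $c_j\neq1$ whenever $y_{j+1}=y_j^{-1}$. Such an index $j$, and the constant $c_j$, are called \emph{critical}. The number $\ell=\ell(w)$ is the \emph{length} of $w$, and $w$ is \emph{strong} if it has no critical index.

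We take $G=S_n$. Let $\norm{\sigma}$ be the number of points moved by $\sigma\in S_n$, let $d(\sigma,\tau)\coloneqq\norm{\sigma\tau^{-1}}$ be the \emph{Hamming distance}, and write
$$
    D(w)\coloneqq\diam(w(S_n^r))=\max_{g,h\in S_n^r}d(w(g),w(h)).
$$
Small critical constants can make $D(w)$ small. For instance, if $c$ is a transposition, then $D(x_1^{-1}cx_1)\leq4$ for every $n$. The main theorem of Schneider and Thom says that for short words there is no other cause.

\begin{theorem}[{\cite[Theorem~1]{ST}}]\label{thm:main}
Let $w\in\freegrp_r\ast S_n$ have length $\ell\geq1$.
\begin{enumerate}[\normalfont(i)]
    \item If the content of $w$ is non-trivial, then
    $$
        \frac{D(w)+1}{n}\geq\frac12\exp(-\log(5\ell)\,\ell/2).
    $$
    \item If $w$ is strong, then
    $$
        \frac{D(w)+1}{n}\geq\frac1{2\ell}.
    $$
\end{enumerate}
Moreover, any $w$ for which the inequality in {\normalfont(ii)} fails has a critical constant $c$ with $\norm{c}\leq2(D(w)+1)\ell$.
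\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} in a simpler way. The work in \cite{ST} lies in Lemma~1 of that paper. There, the trajectories of several points are built edge by edge, through a doubly indexed family of partial Schreier graphs. Every new edge has to meet four conditions, and these are counted in four cases. Constructions of this type go back at least to Ab\'ert \cite{A} for laws; for mixed identities of multiply transitive groups, see \cite{HO} and \cite[Proposition~A.1]{LM}. The later versions for linear, oligomorphic, and classical groups \cite{BST,BoST,BEST} keep the induction along trajectories.

We also prescribe the variables on a few points only, but we do not follow any trajectory. Each constant is given a small set to act on, subject to a single disjointness condition. The variables are chosen afterwards and just carry one set onto the next, as in the ping-pong lemma. This proves (ii) and the last assertion. Part (i) then follows by deleting a smallest critical constant, an idea which we take from \cite{ST}.

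\vspace{0.2cm}
Part (i) implies that a mixed identity of $S_n$ with non-trivial content has length $\Omega(\log n/\log\log n)$. This is the best bound we know of in the literature; compare \cite{BEST}. In the Appendix we raise it to $\Omega(n^{1/4})$ by a different argument. The proof of Theorem~\ref{thm:main} does not use the Appendix.

\section{Basic definitions}

The group $S_n$ acts from the right on $\Omega\coloneqq\{1,\ldots,n\}$. We write $\supp(\sigma)$ and $\fix(\sigma)$ for the sets of points moved and fixed by $\sigma$. The metric $d$ is invariant under multiplication from both sides. For $w$ as in \eqref{eq:nf}, we put, following \cite{ST},
$$
    \crit{w}\coloneqq\min\bigl(\{n\}\cup\{\norm{c_j}\mid j\text{ is critical}\}\bigr).
$$
Thus $\crit{w}=n$ if $w$ is strong, and otherwise $\crit{w}$ is the size of a smallest critical constant.

\section{Proof of the main result}

Everything rests on the following lemma.

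\begin{lemma}\label{lem:sets}
Let $w$ have length $\ell\geq1$, and let $k\geq0$ be an integer with $2\ell k\leq\crit{w}$. Then $D(w)\geq2k$.
\end{lemma}

\begin{proof}
By bi-invariance, we may assume that $c_0=c_\ell=1$. Fix a value $\tau$ of $w$. We look for $k$-element subsets of $\Omega$ that fit into a chain
$$
    A_1\xrightarrow{y_1}B_1\xrightarrow{c_1}A_2\xrightarrow{y_2}B_2\xrightarrow{c_2}\cdots\xrightarrow{c_{\ell-1}}A_\ell\xrightarrow{y_\ell}B_\ell.
$$
Give $A_j$ the label $y_j$ and $B_j$ the label $y_j^{-1}$, so that each label is carried by at most $\ell$ of the sets. We require:
\begin{enumerate}[(a)]
    \item $B_j.c_j=A_{j+1}$ for $j<\ell$, and $B_\ell\cap A_1.\tau=\emptyset$;
    \item sets with the same label are pairwise disjoint.
\end{enumerate}

Choose $A_1$ arbitrarily and start with all other sets empty. As long as some $B_j$ with $j<\ell$ has fewer than $k$ points, we add a point $\omega$ to $B_j$ and the point $\omega.c_j$ to $A_{j+1}$. Neither of these two sets is full, so each of their labels is in use at fewer than $\ell k$ points. Hence fewer than $2\ell k\leq\crit{w}$ choices of $\omega$ would give one of the two points a label it already has. Take any other $\omega$, and take it in $\supp(c_j)$ if $j$ is critical. This preserves (b), because only for critical $j$ do $\omega$ and $\omega.c_j$ receive the same label, and then they are distinct. Finally, $B_\ell$ has to avoid $A_1.\tau$ and at most $\ell-1$ other sets, which leaves at least $n-\ell k\geq k$ points for it.

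Now choose $g_i\in S_n$ so that it maps $A_j$ onto $B_j$ whenever $y_j=x_i$, and $B_j$ onto $A_j$ whenever $y_j=x_i^{-1}$. This is possible by (b), since the sources are the sets labeled $x_i$ and the targets are the sets labeled $x_i^{-1}$. By (a), the value $\sigma\coloneqq w(g_1,\ldots,g_r)$ maps $A_1$ onto $B_\ell$, and so $\sigma\tau^{-1}$ maps $A_1$ onto a set disjoint from $A_1$. Both sets lie in $\supp(\sigma\tau^{-1})$, whence $d(\sigma,\tau)\geq2k$.
\end{proof}

\begin{remark}
The pairs $(\omega,\omega.c_j)$ can be chosen in any order, because the variables are assigned only at the end. This is why there are no partial graphs to maintain and no starting points to reserve. Working with sets also gains a factor of two, as both $A_1$ and its image count towards the distance.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sets} with $k=\lfloor\crit{w}/(2\ell)\rfloor$ gives
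\begin{equation}\label{eq:key}
    \crit{w}<\ell(D(w)+2)\leq2\ell(D(w)+1).
\end{equation}
If the inequality in (ii) fails, then \eqref{eq:key} yields $\crit{w}<n$. So $w$ has a critical constant, and a smallest one has size less than $2\ell(D(w)+1)$. This proves (ii) and the last assertion.

For (i), we show by induction on $\ell$ that a word with non-trivial content satisfies
\begin{equation}\label{eq:content}
    n\leq(2\ell+1)^{\ell/2}(D(w)+2).
\end{equation}
This suffices, as the right side is at most $2(5\ell)^{\ell/2}(D(w)+1)$. If $w$ is strong, then \eqref{eq:content} follows from \eqref{eq:key}, since $\ell\leq(2\ell+1)^{\ell/2}$. Otherwise, replace a smallest critical constant by $1$ and call the result $w'$. The content is unchanged, so $1\leq\ell(w')\leq\ell-2$. By bi-invariance, $d(w(g),w'(g))=\crit{w}$ for all $g\in S_n^r$. Hence, by \eqref{eq:key},
$$
    D(w')+2\leq D(w)+2+2\crit{w}\leq(2\ell+1)(D(w)+2).
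$$
By induction $n\leq(2\ell+1)^{\ell/2-1}(D(w')+2)$, and \eqref{eq:content} follows.
\end{proof}

\section*{Appendix}

Deleting constants one by one loses a factor $2\ell+1$ at every step. For long words, random substitutions do much better. The method of exposing the entries of random permutations one at a time is due to Broder and Shamir \cite{BS}; see also \cite[Appendix~A]{EJ}. Alekseev, Schneider, and Thom \cite{AST} applied it to words whose critical constants have no fixed points. Here the constants are arbitrary, as they are in the qualitative theorem of Marimon and Pinsker \cite{MP} on infinite permutation groups with no algebraicity.

\begin{theorem}\label{thm:random}
Let $w\in\freegrp_r\ast S_n$ have length $\ell$ and non-trivial content. For uniformly random $g\in S_n^r$, the expected number of fixed points of $w(g)$ is at most $4\ell^4$.
\end{theorem}

\begin{proof}
We may assume that $n>2\ell$. A \emph{segment} is a block of consecutive factors in \eqref{eq:nf} of the form $c_{s-1}y_s\cdots y_tc_t$ or $y_s\cdots y_tc_t$, where $1\leq s\leq t\leq\ell$. There are at most $2\ell^2$ segments.

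Given $g$, regard each $(\alpha,i)\in E\coloneqq\Omega\times\{1,\ldots,r\}$ as an edge from $\alpha$ to $\alpha.g_i$. Applying the factors of a segment to a point, one after another, produces a \emph{walk}. In it, the letter $y_j$ crosses an edge, forwards if $y_j$ is a generator and backwards otherwise. We call this \emph{step $j$} and record it as $e_j\in E^{\pm1}$. A walk is \emph{closed} if it ends where it started. It is \emph{aligned} if it is closed and crosses some edge in the same direction the first and the last time. An edge crossed exactly once qualifies.

\vspace{1ex}
\emph{Claim 1: The walk of any $\omega\in\fix(w(g))$ is aligned along some segment.}
In the free group on $E$, the product $e_1\cdots e_\ell$ is non-trivial, since $(\alpha,i)\mapsto x_i$ maps it to the content of $w$. So we can pick a segment with the fewest factors along which the walk of $\omega$ is closed and $e_s\cdots e_t\neq1$. Read $e_s\cdots e_t$ as a path in the Cayley tree of this free group, and let $s\leq j<j'\leq t$.
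\begin{itemize}
    \item If $e_j=e_{j'}$, the walk is closed along $y_j\cdots c_{j'-1}$. By minimality, $e_j\cdots e_{j'-1}=1$.
    \item If $e_j=e_{j'}^{-1}$, the walk is closed along $c_j\cdots c_{j'-1}$. So $e_{j+1}\cdots e_{j'-1}=1$, by minimality or because the product is empty.
\end{itemize}
Thus two steps cross the same edge in $E$ if and only if they cross the same edge of the tree. The endpoints of the path are distinct, and an edge of the tree that separates them is crossed in the same direction the first and the last time. This proves the claim.

\vspace{1ex}
\emph{Claim 2: For a fixed segment and a fixed starting point $\alpha$, the walk is aligned with probability at most $\ell^2/(n-\ell)$.}
Fix $j\leq j'$ with $y_j=y_{j'}$, which can be done in at most $\ell^2$ ways. Consider the event that the walk is closed and that steps $j$ and $j'$ are the first and the last crossing of one edge. Expose the steps before $j$ by walking forwards from $\alpha$, and the steps after $j'$ by walking backwards from $\alpha$. This reveals fewer than $\ell$ entries of $g$. It also determines the point $\beta$ where step $j$ begins and the point $\gamma$ where step $j'$ has to end. The event requires that $y_j$ sends $\beta$ to $\gamma$ through an entry of $g$ that has not been revealed. Given what has been revealed, this has probability at most $1/(n-\ell)$. The claim follows.

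\vspace{1ex}
For given $g$, the segment in Claim~1 and the starting point of the aligned walk determine $\omega$. Hence the expected number of fixed points is at most $2\ell^2\cdot n\cdot\ell^2/(n-\ell)\leq4\ell^4$.
\end{proof}

Applying Theorem~\ref{thm:random} to $w\tau^{-1}$, where $\tau$ is any value of $w$, we obtain the following.

\begin{corollary}
If $w\in\freegrp_r\ast S_n$ has length $\ell$ and non-trivial content, then $D(w)\geq n-4\ell^4$. In particular, if $w$ is a mixed identity, then $\ell\geq(n/4)^{1/4}$.
\end{corollary}

\end{document}
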